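\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\def\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\bC{\mathbf{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\frc{\mathfrak{c}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frk{\mathfrak{k}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frm{\mathfrak{m}}
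\newcommand\frt{\mathfrak{t}}
\newcommand\frz{\mathfrak{z}}
\newcommand\frM{\mathfrak{M}}
\newcommand\Wa{W_{\mathrm{aff}}}
\newcommand\Cmod{C^{\mathrm{mod}}}
\newcommand\git{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title[Connectedness and physical rigidity]{Connectedness and physical rigidity for\\
$G$-local systems with a regular local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex group. We study the moduli space of irreducible $G$-local systems on a punctured Riemann surface with prescribed local monodromy classes, of which one is regular and the others are arbitrary. We prove that it is connected in positive genus. In genus zero we determine when it is connected for all simply-laced $G$. There is a single family of exceptions, in types $D_{2m}$, $E_7$ and $E_8$, and outside this family cohomological rigidity implies physical rigidity. If the regular class is unipotent, the moduli space is connected for every $G$ not of type $B$ or $C$.
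\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Connectedness of character varieties}
Let $\Sigma$ be a compact Riemann surface of genus $g$ with marked points $p_0,\ldots,p_k$, and let $C_0,\ldots,C_k$ be conjugacy classes in a complex reductive group $G$. The irreducible $G$-local systems on $\Sigma\setminus\{p_0,\ldots,p_k\}$ with local monodromy in $C_i$ at $p_i$ form an orbifold $\cM=\cM(C_0,\ldots,C_k)$. For $G=\GL_n$ it is known that $\cM$ has at most one connected component:
\begin{itemize}
\item Katz \cite{Katz} proved this when $g=0$ and $\dim\cM=0$.
\item Hausel--Letellier--Rodriguez-Villegas \cite{HLRV} and Letellier \cite{Le} proved it for generic eigenvalues.
\item Shu \cite{Shu} recently removed the genericity assumption.
\end{itemize}

Much less is known for other groups. For groups with connected centre, the components have been counted by means of character sums in two situations. In \cite{GKNW} the classes are strongly regular semisimple and generic. In \cite{KNP} each class is strongly regular semisimple or regular unipotent, both kinds occur, and $g>0$ or $k>2$. In both cases the number of components is the order of $\pi_1([G,G])$, so one expects connectedness when $G$ is simply connected. This expectation is not always correct: Boalch--Paluba \cite{BP} describe a family of $G_2$-character varieties with three components.

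In this paper $G$ is simple and simply connected of rank $r$, and $C_0$ is regular, that is, of dimension $\dim G-r$. The other classes are arbitrary, and there is no condition on eigenvalues. To state the result we need one distinguished unipotent class $\Cmod$, the \emph{model class}:
\[
\begin{array}{c|ccc}
G & D_n,\ n\ge 4 \text{ even} & E_7 & E_8\\ \hline
\Cmod & (3,2^{n-2},1) & 4A_1 & 4A_1\\
\dim \Cmod & n^2 & 70 & 128
\end{array}
\]
Here we use Jordan types and Bala--Carter labels as in \cite{CM}.

\begin{defn}\label{defn:exceptional}
The tuple $(C_1,\ldots,C_k)$ is \emph{exceptional} if $g=0$, the group $G$ appears in this table, exactly two of $C_1,\ldots,C_k$ are non-central, and each of these two is the product of $\Cmod$ with a central element.
\end{defn}

\begin{theorem}[see Corollary \ref{cor:genus} and Theorems \ref{thm:ADE}, \ref{thm:exceptional}]\label{thm:main}
Assume that $C_0$ is regular and $\cM$ is non-empty.
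\begin{enumerate}
\item If $g\ge 1$, then $\cM$ is connected.
\item If $g=0$, the group $G$ is simply-laced and $(C_1,\ldots,C_k)$ is not exceptional, then $\cM$ is connected.
\item If $(C_1,\ldots,C_k)$ is exceptional, then $\cM$ is a finite set with at most $2^r/|Z(G)|$ elements. Equality holds for all $C_0$ in a dense open set of regular classes.
\end{enumerate}
\end{theorem}

The number in (3) is $2^{n-2}$ for $D_n$, it is $64$ for $E_7$, and it is $256$ for $E_8$. In type $A$, part (2) is contained in \cite{Shu}.

Our proof does not count points. By Steinberg's theory \cite{St}, the regular classes are parametrized by the quotient of a Cartan subalgebra by the affine Weyl group $\Wa$. We let $C_0$ vary, and obtain a transitive action of $\Wa$ on the set $S$ of components of a general moduli space. This is a multiplicative version of Knop's little Weyl group \cite{Kn}. We then show that the components of every moduli space in the family inject into $S$. For this we degenerate connections to Higgs bundles, following Simpson \cite{Si}. Such degenerations were used for quiver varieties in the appendix to \cite{CBV}. Related variations of parabolic weights appear in \cite{Shu} for $\GL_n$, and in \cite{Su} for generic classes in reductive groups.

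It remains to compute $S$. A reflection can only act non-trivially if the local systems centralized by a root subgroup form a divisor. In the setting of affine Hamiltonian varieties, the idea of detecting reflections through root $\SL_2$'s in stabilizers goes back to Knop and Losev, see \cite{Lo}. From such a divisor we extract a tuple of classes in the centralizer of the root $\SL_2$. This allows an induction along the chains $E_8\supset E_7\supset D_6$ and $E_6\supset A_5$, at the end of which only linear algebra is needed.

\subsection{Physical rigidity}
Let $g=0$. An irreducible $G$-local system is \emph{cohomologically rigid} if the corresponding space $\cM$ has dimension zero. It is \emph{physically rigid} if every $G$-local system with the same local monodromy classes is isomorphic to it. The two notions agree for $\GL_n$ by \cite{Katz}, and they differ for $\PGL_2$ by \cite{KNP}. We obtain the following extension of Katz's theorem.

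\begin{theorem}[see Corollary \ref{cor:katz}]
Let $G$ be simply-laced. A cohomologically rigid $G$-local system with regular local monodromy at $p_0$ is physically rigid, provided that its other local monodromy classes do not form an exceptional tuple.
\end{theorem}

The last condition cannot be dropped. By Theorem \ref{thm:main}(3), there are $256$ pairwise non-isomorphic cohomologically rigid $E_8$-local systems on $\PP^1\setminus\{0,1,\infty\}$ with the same local monodromy classes.

\subsection{Regular unipotent monodromy}
Rigid triples containing a regular unipotent class play a role in the construction of motives and in inverse Galois theory \cite{Yun}. Their uniqueness has been established in individual cases by character computations, see \cite{DR, GM, GLY}. In characteristic zero there is a uniform statement.

\begin{theorem}[see Theorem \ref{thm:unipotent}]
Assume that $C_0$ is regular unipotent and $\cM$ is non-empty. If $G$ is not of type $B$ or $C$, then $\cM$ is connected. In types $B$ and $C$ it has at most two components.
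\end{theorem}

Two components do occur for $\Sp_4$. We do not classify the disconnected moduli spaces of genus zero for groups which are not simply-laced, and we do not address the question of when $\cM$ is non-empty.

\subsection{Organization of the paper}
Section \ref{s:setting} fixes notation. In Section \ref{s:components} we define the $\Wa$-set $S$ and show that it controls the components of all moduli spaces. In Section \ref{s:divisors} we study the divisors along which reflections can act non-trivially, and settle the case of positive genus. The results in genus zero are proven in Section \ref{s:rigidity}.

\section{Setting and notation}\label{s:setting}

\subsection{The group $G$ and related data}
Throughout, $G$ is a simple, simply connected complex group of rank $r$. We fix a maximal torus and a Borel subgroup $T\subset B$, and write $\frt\subset\frg$ for the Lie algebras of $T\subset G$. We denote by $\Phi$ the root system, by $W$ the Weyl group, and by $Q^\vee\subset P^\vee\subset\frt$ the coroot and coweight lattices. Put $\Exp(\xi)=\exp(2\pi i\xi)$. The kernel of $\Exp\colon\frt\to T$ is $Q^\vee$, and $\Exp(P^\vee)=Z(G)$. Tangent spaces of $G$ are identified with $\frg$ by right translation, and $\perp$ refers to the Killing form. The Lie algebra of the centralizer $Z_G(y)$ is written $\frz(y)$.

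Let $\Wa=W\ltimes Q^\vee$. An affine root $a=\alpha+n$ defines a \emph{wall} $H_a=\{a=0\}\subset\frt$ and a reflection $s_a\in\Wa$. The stabilizer $W_t\subset\Wa$ of $t\in\frt$ is generated by the reflections in the walls through $t$. Let
\[ \frc=T/W=\frt/\Wa\cong\AA^r, \]
and write $[t]\in\frc$ for the image of $t$. The image of $H_a$ is an irreducible hypersurface $\frc_a\subset\frc$. The union of these hypersurfaces is the \emph{discriminant}.

We use the following results of Steinberg \cite{St} on the adjoint quotient $\chi\colon G\to\frc$. The map $\chi$ is flat. Each fibre contains exactly one regular class, and this class is dense in the fibre. An element $y$ is regular if and only if $d\chi_y$ is surjective, and in that case $\ker d\chi_y=\frz(y)^\perp$.

\subsection{$G$-local systems}
Fix a tuple of conjugacy classes $\bC=(C_1,\ldots,C_k)$, and let $G$ act by conjugation on
\[ X=G^{2g}\times C_1\times\cdots\times C_k. \]
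We define $\mu\colon X\to G$ and $\varphi\colon X\to\frc$ by
\[ \mu(A_1,B_1,\ldots,A_g,B_g,c_1,\ldots,c_k)=\prod_j[A_j,B_j]\cdot c_1\cdots c_k,\qquad \varphi=\chi\circ\mu. \]
A point $x\in X$ describes a $G$-local system with local monodromy $\mu(x)^{-1}$ at $p_0$. It is \emph{irreducible} if its entries do not lie in a common proper parabolic subgroup. This is an open condition. Irreducible points have finite stabilizers and closed orbits \cite{Ri}. By definition,
\[ \cM=\{x\in X \text{ irreducible}\mid \mu(x)^{-1}\in C_0\}/G. \]

Let $\frg_x$ be the Lie algebra of the stabilizer of $x$. A standard computation, see for example \cite[\S2]{KNP}, gives
\begin{equation}\label{eq:dmu}
\im d\mu_x=\frg_x^\perp.
\end{equation}
In particular $\cM$ is an orbifold of dimension $(2g-2)\dim G+\sum_{i=0}^k\dim C_i$. Since $\frg_x\subset\frz(\mu(x))$, we also see that $\varphi$ is submersive at $x$ if and only if $\mu(x)$ is regular and $\frg_x=0$.

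We call $\bC$ \emph{dominant} if $\mu$ is dominant. By \eqref{eq:dmu} this means that the generic stabilizer is finite, so it holds whenever $\cM\neq\emptyset$. It implies $\dim X\ge\dim G+r$, and $k\ge2$ if $g=0$. From now on we assume that $\bC$ is dominant.

Let $s_i\in T$ be conjugate to the semisimple part of an element of $C_i$. We say that $t\in\frt$ is \emph{general} if it lies on no wall and
\[ \omega(v_0\Exp(t))\neq\omega(v_1(s_1)\cdots v_k(s_k)) \]
for all fundamental weights $\omega$ and all $v_i\in W$. This excludes a locally finite union of hyperplanes. If $t$ is general and $\varphi(x)=[t]$, then $x$ is irreducible, because $\omega$ extends to a character of the corresponding maximal parabolic subgroup.

\subsection{Coverings of conjugacy classes}
For the purpose of induction, we allow each of $C_1,\ldots,C_k$ to be a connected finite $G$-equivariant covering of a conjugacy class. All the notions above, including Definition \ref{defn:exceptional}, then refer to the underlying classes, and everything said so far remains valid. We use the same letter for a point of $C_i$ and its image in $G$.

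Let $\overline C_i$ be the normalization of the closure of the underlying class in the function field of $C_i$, and put
\[ \overline X=G^{2g}\times\overline C_1\times\cdots\times\overline C_k. \]
This is a normal affine variety, to which $\mu$ and $\varphi$ extend. Since conjugacy classes have even dimension, $\overline X\setminus X$ has codimension at least two.

\section{Components and the affine Weyl group}\label{s:components}

\subsection{The set of components}
Let $X^\circ\subset X$ be the dense open subset of irreducible points $x$ for which $\mu(x)$ is regular. The map $\varphi$ is submersive on $X^\circ$, so
\[ \cN=\{(x,t)\in X^\circ\times\frt\mid\varphi(x)=[t]\} \]
is a complex manifold with a submersion to $\frt$. If $C_0^{-1}$ is the regular class over $[t]$, then the fibre $\cN_t$ satisfies $\cN_t/G=\cM$.

\begin{defn}
We set $S=\pi_0(\cN)$, and write $\cN_\sigma$ for the component labelled by $\sigma\in S$.
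\end{defn}

The group $\Wa$ acts on $\cN$ through $\frt$, and the quotient $X^\circ$ is connected. Hence $\Wa$ acts transitively on $S$. The main result of this section is the following.

\begin{theorem}\label{thm:fibres}
For all $\sigma\in S$ and $t\in\frt$, the fibre $\cN_{\sigma,t}$ is connected or empty. It is non-empty if $t$ is general.
\end{theorem}

In particular $S$ is finite. Since $W_t$ acts trivially on $\cN_t$, we obtain the next statement.

\begin{cor}\label{cor:inject}
Let $C_0^{-1}$ be the regular class over $[t]$. Then $\pi_0(\cM)$ injects into the fixed point set $S^{W_t}$. If $t$ is general, then $\pi_0(\cM)=S$.
\end{cor}

\subsection{Equivariant $\lambda$-connections}
We will prove Theorem \ref{thm:fibres} on the de Rham side. We use parahoric connections in the sense of \cite{Bo}, which we write as equivariant connections on a covering of $\Sigma$.

For $1\le i\le k$, let $L_i=Z_G(s_i)$, a connected reductive group. We have $C_i=G\times^{L_i}\cO_i$, where $\cO_i$ is a finite covering of a nilpotent orbit in $\frl_i$ and $\nu\in\cO_i$ corresponds to $s_i\Exp(\nu)$. Likewise $\overline C_i=G\times^{L_i}\overline\cO_i$. After a reparametrization of $\Gm$, the scaling action lifts to $\overline\cO_i$. Choose an $L_i\times\Gm$-equivariant resolution $Z_i\to\overline\cO_i$ which is an isomorphism over $\cO_i$, and let $\nu_i\colon Z_i\to\frl_i$ be the resulting proper map.

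Torsion points are dense in each component of the centre of $L_i$. We may therefore write
\[ s_i=\vartheta_i\Exp(z_i), \]
where $z_i$ is central in $\frl_i$ and $\vartheta_i\in T$ is a torsion element with centralizer $L_i$. We put $L_0=T$ and choose a regular torsion element $\vartheta_0=\Exp(\xi_0)\in T$ such that
\begin{equation}\label{eq:weights}
\omega(v_0(\vartheta_0)\cdots v_k(\vartheta_k))\neq1
\end{equation}
for all fundamental weights $\omega$ and all $v_i\in W$.

Choose $n_i\ge2$ with $\vartheta_i^{n_i}=1$. Since $g\ge1$ or $k\ge2$, there is a Galois covering $\Sigma'\to\Sigma$ with ramification index $n_i$ over $p_i$ and no other ramification. Let $\Gamma$ be its group and $D\subset\Sigma'$ the reduced ramification divisor. Fix a point $q_i$ over $p_i$, and let $\gamma_i$ be the canonical generator of its stabilizer.

We consider $\Gamma$-equivariant $G$-bundles $\cE$ on $\Sigma'$ such that $\gamma_i$ acts on $\cE_{q_i}$ through the class of $\vartheta_i$. Then $\cE_{q_i}$ has a canonical reduction $\cE_i$ to $L_i$. An equivariant $\lambda$-connection $\nabla$ with logarithmic poles along $D$ has a residue $\varrho_i\in\cE_i\times^{L_i}\frl_i$. We normalize it by $\nabla=\lambda d-n_i(\varrho_i+O(w))\,dw/w$ in a local coordinate $w$.

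Let $\frM$ be the stack of all triples $(\lambda,\cE,\nabla)$ on $(\Sigma',D)$, without equivariant structure. By Fernandez Herrero--Zhang \cite[Theorem 1 and \S2.1]{HZ}, it has the following properties.
\begin{enumerate}
\item The stack $\frM$ is algebraic with affine diagonal. The semistable locus $\frM^{\mathrm{ss}}$ is open and has a quasi-projective good moduli space.
\item The Harder--Narasimhan reductions define a $\Theta$-stratification of $\frM$ with open stratum $\frM^{\mathrm{ss}}$.
\end{enumerate}
As noted there, (2) implies semistable reduction by \cite[Theorem 6.5]{AHH}. This means that a family over a discrete valuation ring with semistable generic fibre can be modified, after a finite extension, so that its special fibre is semistable too.

\begin{defn}
Let $\cH$ be the stack of semistable equivariant triples $(\lambda,\cE,\nabla)$ as above, together with points $\zeta_i\in\cE_i\times^{L_i}Z_i$ such that
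\[ \varrho_i=\lambda z_i+\nu_i(\zeta_i)\qquad(1\le i\le k). \]
We define $f\colon\cH\to\AA^1\times\frt$ by $f=(\lambda,\varrho_0)$.
\end{defn}

Scaling $\lambda$, $\nabla$ and the $\zeta_i$ gives an action of $\Gm$ on $\cH$. The map $f$ is equivariant for an action on $\AA^1\times\frt$ with positive weight.

\begin{lemma}\label{lem:hodge}
The stack $\cH$ is a separated Deligne--Mumford stack of finite type. It is smooth over $\AA^1\times\frt\times\prod_i[Z_i/L_i]$, and every $\Gm$-orbit has a limit at $0$.
\end{lemma}

\begin{proof}
Let $\frM^\Gamma$ be the stack of equivariant objects. It is affine over $\frM$, because $\frM$ has affine diagonal. Forgetting the $\zeta_i$ gives a proper representable map from $\cH$ onto a closed substack $\overline\cH$ of the semistable locus of $\frM^\Gamma$. Being affine over $\frM^{\mathrm{ss}}$, the stack $\overline\cH$ is of finite type and has a separated good moduli space.

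Suppose that $\Gm$ is contained in the automorphism group of a point of $\overline\cH$. We get two opposite parabolic reductions which are $\Gamma$-invariant and compatible with $\nabla$. Semistability, applied to both, shows that the line bundle attached to some fundamental weight $\omega$ has degree zero. This line bundle is equivariant, and $\gamma_i$ acts on its fibre by $\omega(v_i(\vartheta_i))$ for some $v_i\in W$. For an equivariant line bundle of degree zero the product of these numbers is $1$, which contradicts \eqref{eq:weights}.

Closed points of a stack with a good moduli space have reductive stabilizers, so these stabilizers are finite. Every point specializes to a closed one, so all stabilizers are finite. Hence $\overline\cH$ is a separated Deligne--Mumford stack, and so is $\cH$.

Next, trivialize the $\cE_i$. The obstruction to lifting a deformation of $\lambda$ and of the residues lies in
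\[ \mathbb{H}^2\bigl(\ad\cE(-D)\to\ad\cE\otimes\Omega^1_{\Sigma'}\bigr)^\Gamma. \]
By Serre duality this space is dual to $\mathbb{H}^0(\ad\cE\to\ad\cE\otimes\Omega^1_{\Sigma'}(D))^\Gamma$. The latter is the Lie algebra of the automorphism group, so it vanishes. This proves smoothness.

Finally, the Harder--Narasimhan reduction of an equivariant object is $\Gamma$-invariant by uniqueness. The $\Theta$-stratification therefore pulls back to one of $\frM^\Gamma$, and semistable reduction holds in $\frM^\Gamma$. Every orbit in $\overline\cH$ has a limit in $\frM^\Gamma$, namely $(0,\cE,0)$. By semistable reduction it also has a semistable limit, which lies in the closed substack $\overline\cH$. Limits lift to $\cH$ by properness.
\end{proof}

\begin{lemma}\label{lem:BB}
The restriction of $f$ to each connected component of $\cH$ has non-empty connected fibres.
\end{lemma}

\begin{proof}
We use the Bia{\l}ynicki-Birula decomposition for smooth separated Deligne--Mumford stacks \cite[Theorem 5.27]{AHR}. After a reparametrization of $\Gm$, each connected component $F$ of the fixed locus is smooth, its attractor $\cH_F\to F$ is an affine space fibration, and $\coprod_F\cH_F\to\cH$ is a monomorphism. The last map is surjective here, because all limits exist.

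Write $V=\AA^1\times\frt$. A fibre of $\cH_F\to F$ is an affine space with positive weights, whose tangent space at the origin is the positive part of the tangent space of $\cH$. On this fibre, $f$ is thus an equivariant polynomial map to $V$ with surjective differential at the origin. Its components are then part of a homogeneous system of coordinates. It follows that $\cH_F\to F\times V$ is smooth and surjective with connected fibres. So $\cH_F\cap f^{-1}(v)$ is irreducible of dimension $\dim\cH_F-\dim V$ for every $v\in V$.

A connected component of $\cH$, say of dimension $d$, is irreducible. It is a finite disjoint union of attractors, so exactly one of them has dimension $d$. Its fibre over $v$ is smooth of pure dimension $d-\dim V$, and is a finite union of irreducible pieces of which exactly one has this dimension. The fibre is therefore irreducible.
\end{proof}

\subsection{Comparison}
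Let $\cD\subset\cH$ be the substack where $\lambda=1$. We regard it as a stack over $\frt$ by means of $t=-\varrho_0-\xi_0$. By Lemma \ref{lem:BB}, each connected component of $\cD$ has smooth, non-empty, connected fibres over $\frt$.

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
An equivariant connection descends to $\Sigma\setminus\{p_0,\ldots,p_k\}$. We recall the local theory, cf.\ \cite{Bo}. Let $\varrho_i=\varrho_s+\varrho_n$ be the Jordan decomposition. Near $q_i$, an equivariant holomorphic gauge transformation brings $\nabla$ into the form
\[ d-n_i\Bigl(\varrho_i+\sum_{j>0}R_jw^j\Bigr)\frac{dw}{w}, \]
where $[n_i\varrho_s,R_j]=jR_j$ and $R_j$ commutes with $\vartheta_i\Exp(\varrho_s)$. With the usual choice of signs, the local monodromy at $p_i$ is
\[ \vartheta_i\Exp(\varrho_s)\cdot\Exp\Bigl(\varrho_n+\sum_jR_j\Bigr). \]

For $i\ge1$ we have $\varrho_s=z_i$, and $R_j\in\frl_i$ commutes with $z_i$. So all $R_j$ vanish. The point $\zeta_i$ then determines a lift of the monodromy to $\overline C_i$. Local connections with $\zeta_i\in\cO_i$ correspond exactly to local monodromies in $C_i$.

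For $i=0$ the semisimple part of the monodromy is $\Exp(-t)$. If $t$ lies on no wall, all $R_j$ vanish again. For arbitrary $t$, let $\alpha$ be a root of $Z_G(\Exp(t))$. Then $n_0\alpha(\varrho_0)$ is an integer, and it is non-zero because $\vartheta_0$ is regular. The roots with $\alpha(\varrho_0)>0$ form a positive system of $Z_G(\Exp(t))$. We may take $\sum R_j$ to be a sum of root vectors for its simple roots, and this gives the regular class with semisimple part $\Exp(-t)$.

Taking monodromy thus defines a holomorphic map $\cD\to[\overline X/G]$, under which a point over $t$ goes to some $x$ with $\varphi(x)=[t]$. Let $\cD^\circ$ be the preimage of $[X^\circ/G]$. Its complement is a closed analytic subset. Over general $t$ it is dense in $\cD_t$, since $\cD_t$ is smooth over $\prod_i[Z_i/L_i]$. We obtain a continuous map
\[ \mathrm{RH}\colon\cD^\circ\to\cN/G \]
over $\frt$. It is surjective. Indeed, given $(x,t)\in\cN$, we extend the associated connection over $D$ by the normal forms above, and the result is algebraic by GAGA. It is semistable, since a Harder--Narasimhan reduction would be $\Gamma$-invariant and would make $x$ reducible. Over general $t$, the extension is unique and depends holomorphically on $(x,t)$, so there $\mathrm{RH}$ is a homeomorphism.

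Removing a nowhere dense closed analytic subset from $\cD$ or $\cN$ does not change the set of connected components. Hence $\mathrm{RH}$ identifies $\pi_0(\cD)$ with $S$, and $\cN_{\sigma,t}/G$ is the image of $\cD^\circ\cap\cD_{\sigma,t}$. This is the complement of a closed analytic subset in the smooth connected stack $\cD_{\sigma,t}$. It is therefore connected or empty, and it is non-empty for general $t$. As $G$ is connected, the theorem follows.
\end{proof}

\subsection{A finite covering of $\frc$}
Let
\[ Y=(\frt\times S)/\Wa, \]
and write its points as $[t,\sigma]$. A sublattice $\Lambda\subset Q^\vee$ of finite index acts trivially on $S$, so $Y$ is the quotient of a torus $\frt/\Lambda$ by a finite group. It is a normal irreducible affine variety, finite over $\frc$. We denote by $\Delta_{a,\sigma}\subset Y$ the image of $H_a\times\{\sigma\}$, which is a prime divisor.

\begin{prop}\label{prop:psi}
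There is a $G$-invariant morphism $\psi\colon\overline X\to Y$ over $\frc$ such that $\psi(x)=[t,\sigma]$ for $(x,t)\in\cN_\sigma$. It has the following properties.
\begin{enumerate}
\item The map $\psi$ is surjective.
\item For all $a$ and $\sigma$ there is a prime divisor $E\subset X$ with $\psi(E)$ dense in $\Delta_{a,\sigma}$.
\item Suppose that $\varphi$ is submersive at $x\in X$ and $\psi(x)=[t,\sigma]$, where $t$ lies on $H_a$ and on no other wall. Then $s_a\sigma=\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Away from the discriminant, the formula defines a holomorphic section of the finite \'etale covering $X^\circ\times_\frc Y\to X^\circ$. Its image is a connected component, so the section is algebraic. It extends to $\overline X$, because $\overline X$ is normal and $Y$ is finite over $\frc$.

If $x\in\overline X$ is the monodromy of a point of $\cD_{\sigma,t}$, then $\psi(x)=[t,\sigma]$. This holds on the dense subset $\cD^\circ$, hence everywhere. Since $\cD_{\sigma,t}$ is never empty, we get (1).

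Near its generic point, $\Delta_{a,\sigma}$ is defined by one equation. By (1), some prime divisor of $\overline X$ therefore dominates it. This divisor meets $X$, since $\overline X\setminus X$ has codimension at least two. This proves (2).

For (3), assume $s_a\sigma\neq\sigma$. Then $\frt\times S\to Y$ is a local isomorphism at $(t,\sigma)$. In suitable coordinates $Y\to\frc$ is given there by $(a,y_2,\ldots,y_r)\mapsto(a^2,y_2,\ldots,y_r)$. This map is not submersive along $a=0$, and $\varphi$ factors through it.
\end{proof}

\section{Critical divisors}\label{s:divisors}

\subsection{Root subgroups}

\begin{defn}
A prime divisor $E\subset X$ is \emph{critical} if $\varphi(E)$ is dense in some $\frc_a$ and $\varphi$ is not submersive at any point of $E$.
\end{defn}

A critical divisor is a component of $\varphi^{-1}(\frc_a)$, so it is $G$-stable. If $s_a\sigma\neq\sigma$, then by Proposition \ref{prop:psi} there is a critical divisor dominating $\Delta_{a,\sigma}$. Since $\Wa$ is generated by reflections and acts transitively on $S$, the same proposition gives the following.

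\begin{lemma}\label{lem:nocritical}
If there is no critical divisor, then $S$ is a point, and $\varphi$ is submersive at some point over the discriminant.
\end{lemma}

For a root $\alpha$, let $e$ be a root vector, $\cO$ its adjoint orbit and $U_\alpha$ the root subgroup. Let $K\cong\SL_2$ be the subgroup generated by $U_{\pm\alpha}$, with Lie algebra $\frk$. The fixed locus $X^{U_\alpha}$ consists of the points whose entries lie in $Z_G(e)$.

\begin{prop}\label{prop:critical}
Let $E$ be a critical divisor over $\frc_a$, where $a=\alpha+n$. Then there is an irreducible component $X'$ of $X^{U_\alpha}$ such that $G\cdot X'$ is dense in $E$. The codimension of $X'$ in $X$ is $\dim\cO$.
\end{prop}

\begin{proof}
Let $x\in E$ be a sufficiently general point. Then the image of $d\varphi_x$ is the tangent space of $\frc_a$. After conjugation, $\mu(x)=su$ with $s=\Exp(t)$, where $t$ lies on $H_a$ and on no other wall, and $u$ is either $1$ or $\exp(e)$.

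We first exclude $u=1$. In that case $\mu(E)$ is dense in $G\cdot\Exp(H_a)$, whose tangent space at $s$ is $\frz(s)^\perp+\ker\alpha=\frk^\perp$. As $E$ is a divisor, \eqref{eq:dmu} shows that $\frg_x$ is a subalgebra of $\frk$ of codimension at most one. So $x$ is fixed by a Borel subgroup of $K$, and hence by $K$, because $X$ is quasi-affine. Thus $G\cdot(E\cap X^K)$ is dense in $E$, and for general $x$ we get
\[ T_xE\subset\frg\cdot x+(T_xX)^K. \]
The one-dimensional $K$-module $T_xX/T_xE$ is trivial. By complete reducibility we obtain $T_xX=\frg\cdot x+T_x(X^K)$. Then $G\cdot X^K$ is dense in $X$, which is impossible for dominant $\bC$.

Hence $\mu(x)$ is regular, with $\frz(\mu(x))=\ker\alpha\oplus\CC e$. The image $\frg_x^\perp$ of $d\mu_x$ contains $\ker d\chi$, so it is the full preimage under $d\chi$ of the tangent space of $\frc_a$. In particular $\dim\frg_x=1$. Multiplying $\mu(x)$ by $\Exp(\ker\alpha)$ keeps it over $\frc_a$, so $\ker\alpha\subset\frg_x^\perp$. It follows that $\frg_x=\CC e$.

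So there is an irreducible component $X'$ of $X^{U_\alpha}$ with $E\subset\overline{G\cdot X'}$. This closure is irreducible and different from $X$, so it equals $E$. Let $N$ be the identity component of the stabilizer of the line $\CC e$. The map $G\times^NX'\to E$ is generically finite, because a general point of $E$ determines the line $\frg_x$. As $\dim G/N=\dim\cO-1$, we find $\dim X'+\dim\cO-1=\dim X-1$.
\end{proof}

\begin{cor}\label{cor:genus}
If $g\ge1$ and $C_0$ is regular, then $\cM$ is connected or empty.
\end{cor}

\begin{proof}
The codimension of $X^{U_\alpha}$ is at least $2g\dim\cO$, so there is no critical divisor. Apply Lemma \ref{lem:nocritical} and Corollary \ref{cor:inject}.
\end{proof}

\subsection{Restriction to a smaller group}\label{ss:restriction}
For the rest of this section, let $g=0$ and let $G$ be of type $D$ or $E$. All affine reflections are then conjugate in $\Wa$, so we may take $a=\alpha$ to be the highest root. Let $\frg=\bigoplus_{j=-2}^2\frg_j$ be the grading by $h=\alpha^\vee$, and put $M=Z_G(K)$ and $R=\frg_1$. We have
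\[ Z_G(e)=M\ltimes\exp(\frg_1\oplus\frg_2),\qquad \dim\cO=\dim R+2, \]
and $\frg\cong\frk\oplus\frm\oplus R\oplus R$ as an $M$-module. The group $M$ is the derived group of the Levi subgroup $Z_G(h)$, and $R$ is a self-dual minuscule representation:
\[
\begin{array}{c|cccc}
G & D_n & E_6 & E_7 & E_8\\ \hline
M & \SL_2\times\Spin_{2n-4} & \SL_6 & \Spin_{12} & E_7\\
R & \CC^2\otimes\CC^{2n-4} & \Lambda^3\CC^6 & \CC^{32} & \CC^{56}
\end{array}
\]
An element of $M$ which acts trivially on $R$ acts trivially on $\frg$, so it lies in $Z(G)$. The wall $H_\alpha$ is the Cartan subalgebra $\frt_M$ of $\frm$, and its stabilizer in $\Wa$ is $\langle s_\alpha\rangle\times\Wa(M)$. We use a subscript $M$ for the objects attached to the group $M$.

Let $E$ be a critical divisor. It dominates $\Delta_{\alpha,\sigma}$ for some $\sigma$. The component given by Proposition \ref{prop:critical} is a product $X'=\prod_iX_i'$ with $X_i'\subset C_i$. For $c_i\in X_i'$, the limit
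\[ m_i=\lim_{z\to0}\alpha^\vee(z)\cdot c_i \]
exists in $\overline C_i$, because $\overline C_i$ is finite over $G$. Its image in $G$ is the projection of $c_i$ to $M$. The closure of a conjugacy class of $G$ meets $M$ in finitely many $M$-classes. So the limits $m_i$ form an irreducible set with a dense $M$-orbit $C_i^M\subset\overline C_i$, which is a finite covering of a conjugacy class of $M$. We put
\[ \bC_M=(C_1^M,\ldots,C_k^M),\qquad X_M=\prod_iC_i^M\subset\overline X. \]
The group $K$ fixes $X_M$ pointwise.

\begin{lemma}\label{lem:restriction}
The set $\psi(X_M)$ is dense in $\Delta_{\alpha,\sigma}$, and $\bC_M$ is dominant for $M$. For $m_i\in C_i^M$ we have
\begin{equation}\label{eq:rank}
\sum_{i=1}^k\rk(m_i-1\mid R)\le\dim R+2.
\end{equation}
If equality holds, then $m_i$ lies in the conjugacy class underlying $C_i$ for every $i$.
\end{lemma}

\begin{proof}
Since $\psi$ is $G$-invariant, it takes the same value at a point of $X'$ and at its limit. This gives the first claim. On $X_M$ the map $\varphi$ factors through $\varphi_M\colon X_M\to\frc_M$, and $\dim\frc_M=r-1=\dim\frc_\alpha$. So $\varphi_M$ is dominant, and hence so is $\mu_M$.

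Choose $c_i\in X_i'$ with limit $m_i$. The tangent space of $X_i'$ at $c_i$ lies in $\im(\Ad c_i-1)\cap\frz(e)$. So the codimension of $X_i'$ in $C_i$ is at least the rank of $c_i-1$ on $\frg/\frz(e)$. The map $\ad e$ identifies this quotient with $\CC h\oplus\frg_1\oplus\frg_2$, on which $c_i$ acts by a block triangular matrix with diagonal blocks $1$, $m_i$, $1$. The rank is therefore at least $\rk(m_i-1\mid R)$. Summing over $i$ and using Proposition \ref{prop:critical} gives \eqref{eq:rank}.

In the case of equality, $c_i-1$ has the same rank on $\frg_1\oplus\frg_2$ as on the whole space. So $c_i$ fixes an element of $h+\frg_1+\frg_2$. Such an element is conjugate to $h$ under $\exp(\frg_1\oplus\frg_2)$. After this conjugation $c_i$ fixes $e$ and $h$, so it lies in $M$ and equals $m_i$.
\end{proof}

\subsection{Lifting reflections}
We keep the notation of \S\ref{ss:restriction} and assume that $G$ is of type $E$, so that $M$ is simple. The next result transfers information from $M$ back to $G$.

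\begin{prop}\label{prop:lifting}
Assume that $S_M$ is a point and that $\varphi_M$ is submersive at some point over the discriminant of $M$. Then $\Wa(M)$ fixes $\sigma$, and $\varphi$ is submersive at some point of $X$ over the discriminant of $G$.
\end{prop}

\begin{proof}
\emph{Step 1.} Consider the points $(x,t)\in\cN_M$ for which $t$ lies on no wall of $G$ except $H_\alpha$. They form a connected set, since $\cN_M$ is connected. For such $t$ the fibre of $Y$ over $[t]$ is $S/\langle s_\alpha\rangle$. So $\psi(x)$ defines a locally constant, $\Wa(M)$-equivariant function of $(x,t)$ with values in $S/\langle s_\alpha\rangle$. This function is constant, and its value is fixed by $\Wa(M)$. Now $\psi(x)\in\Delta_{\alpha,\sigma}$, and the stabilizer of $H_\alpha$ is $\langle s_\alpha\rangle\times\Wa(M)$. The value is therefore $\{\sigma,s_\alpha\sigma\}$. We conclude that $\Wa(M)$ preserves this set. By continuity,
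\[ \psi(x)=[t,\sigma]\qquad\text{whenever }x\in X_M,\ t\in\frt_M,\ \varphi_M(x)=[t]. \]
All reflections in $\Wa(M)$ are conjugate. To see that $\Wa(M)$ fixes $\sigma$, it thus suffices to find one reflection in $\Wa(M)$ which does.

\emph{Step 2.} Submersions are open. So by assumption there are an affine root $b$ of $M$, a point $t_0\in H_\alpha\cap H_b$ and a point $x_0\in X_M$ over $[t_0]$ at which $\varphi_M$ is submersive. Since $G$ is simply-laced, we may assume that $t_0$ lies on no third wall of $G$. Then $\frg_{x_0}\subset\frz(\mu(x_0))\subset\frk\oplus\frm$. As $\frm_{x_0}=0$, we get $\frg_{x_0}=\frk$.

The function $b^2$ is part of a local coordinate system on both $\frc$ and $\frc_M$ near $[t_0]$. Let $\rho=b^2\circ\varphi$, a holomorphic function on a $G$-stable neighbourhood of $x_0$ in $\overline X$. The group $M^k$ acts on $\overline X$ factor by factor. It preserves $X$, commutes with $K$ and is transitive on $X_M$. Hence there is a vector field $\eta\in\frm^k$ with $\eta\rho\neq0$ near $x_0$. Following the flow of $\eta$ from nearby points of $X$, we see that
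\[ V=\{x\in X\mid\rho(x)=0\} \]
is a smooth hypersurface near $x_0$, with points arbitrarily close to $x_0$.

\emph{Step 3.} We claim that every neighbourhood of $x_0$ contains a point $x\in V$ with $\frg_x=0$. Embed $\overline X$ equivariantly in a $G$-module, and let $N$ be a $K$-stable complement to $\frg\cdot x_0$. The natural map from $G\times^K(x_0+N)$ to this module is \'etale at $x_0$. So every point of $X$ close to $x_0$ is conjugate to a point $x'$ close to $x_0$ with $\frg_{x'}\subset\frk$.

Let $X^{\mathrm{nf}}\subsetneq X$ be the closed $G$-stable subvariety where $\frg_x\neq0$. If the claim fails, then $V\subset X^{\mathrm{nf}}$ near $x_0$. Since $V$ is a hypersurface, the two sets agree in a neighbourhood of a general point of $V$. After conjugation, such a point is fixed by a non-zero element of $\frk$. The flow of $\eta$ through it commutes with $K$, so it stays in $X^{\mathrm{nf}}$ and hence in $V$. This contradicts $\eta\rho\neq0$.

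\emph{Step 4.} At a point given by the claim, $\mu$ is submersive. The map $\chi$ is open, and regular elements are dense in its fibres. Moving the point slightly, we find $x\in X$ near $x_0$ at which $\varphi$ is submersive and $\psi(x)=[t,\sigma]$, where $t$ lies on $H_b$ and on no other wall. Proposition \ref{prop:psi}(3) gives $s_b\sigma=\sigma$, and $x$ is the required point over the discriminant.
\end{proof}

\section{Connectedness and physical rigidity}\label{s:rigidity}

In this section $g=0$.

\subsection{Types $A$ and $D$}

\begin{lemma}\label{lem:typeA}
If $G=\SL_n$ with $n\ge3$, there is no critical divisor.
\end{lemma}

\begin{proof}
Let $X'$ be as in Proposition \ref{prop:critical}. An element of $Z_G(e)$ acts on the line $\im(e)\subset\CC^n$ by one of its eigenvalues. For each entry of $x\in X'$ this scalar is therefore constant on $X'$, and so it is constant for $\mu(x)$. But for general $x$ it is the repeated eigenvalue of $\mu(x)$, which is not constant on $\frc_a$.
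\end{proof}

\begin{lemma}\label{lem:typeD}
If $G=\Spin_{2n}$ with $n\ge4$ and there is a critical divisor, then $\bC$ is exceptional.
\end{lemma}

\begin{proof}
Put $l=n-2$ and write $m_i=(m_i',m_i'')\in\SL_2\times\Spin_{2l}$. We let $m_i''$ act on $\CC^{2l}$. The inequality \eqref{eq:rank} reads
\[ \sum_i\rk(m_i'\otimes m_i''-1)\le4l+2. \]
If $m_i'=\pm1$, the $i$-th term is $2\rk(m_i''\mp1)$. This is $0$ or at least $4$, since $\rk(y-1)$ is even for $y\in\SO_{2l}$. Otherwise $m_i'$ is cyclic. If $f_i$ is its characteristic polynomial, the kernel of $m_i'\otimes m_i''-1$ is then isomorphic to $\ker f_i(m_i'')$. So the $i$-th term is $2l+\delta_i$, where $\delta_i=\rk f_i(m_i'')$.

Since $\bC_M$ is dominant, at least two of the $m_i'$ are non-central. As $6l>4l+2$, there are exactly two, say for $i=1,2$. It follows that $\delta_1+\delta_2\le2$ and that all other $m_i$ lie in $Z(G)$. Let $d_i$ be the dimension of the class of $m_i''$ in $\Spin_{2l}$. Dominance in this factor gives
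\begin{equation}\label{eq:dims}
d_1+d_2\ge\dim\Spin_{2l}+l=2l^2.
\end{equation}

We bound $d_i$ for $i=1,2$. Let $V_i=\ker f_i(m_i'')$, of dimension $\kappa=2l-\delta_i$. The centralizer of $m_i''$ in $\mathfrak{so}_{2l}=\Lambda^2\CC^{2l}$ contains the fixed vectors in $\Lambda^2V_i$. If $f_i$ has distinct roots, the two eigenspaces have dimension $\kappa/2$, and there are $\kappa^2/4$ independent fixed vectors. If $f_i$ has a double root $\varepsilon=\pm1$, suppose that $\varepsilon m_i''$ has $p$ Jordan blocks of size two and $q$ of size one on $V_i$. The number of independent fixed vectors is then
\[ p^2+pq+\frac{q(q-1)}{2}=\frac{\kappa^2-1}{4}+\frac{(q-1)^2}{4}. \]
Subtracting from $l(2l-1)$, we find
\[ d_i\le l^2-l,\qquad d_i\le l^2,\qquad d_i\le l^2+l-1 \]
for $\delta_i=0,1,2$ respectively. So \eqref{eq:dims} forces $\delta_1=\delta_2=1$ and $d_1=d_2=l^2$.

Now $\kappa$ is odd, so $f_i$ has a double root $\varepsilon$, and $d_i=l^2$ gives $q=1$. In $\SO_{2l}$ the eigenvalues $\pm1$ have even multiplicity. So $\delta_i=1$ means that $\varepsilon m_i''$ is unipotent, with a single Jordan block of size greater than two, and that this block has size three. Its Jordan type is thus $(3,2^{l-2},1)$, and $l$ is even. On $\CC^{2n}$ the element $m_i$ acts as $m_i'\oplus m_i'\oplus m_i''$, so $\varepsilon m_i$ has type $(3,2^{n-2},1)$. Finally \eqref{eq:rank} is an equality, and Lemma \ref{lem:restriction} shows that $\bC$ is exceptional.
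\end{proof}

\subsection{Type $E$}

\begin{lemma}\label{lem:exceptionalup}
Let $G$ be of type $E_7$ or $E_8$. If the tuple $\bC_M$ attached to some critical divisor is exceptional, then so is $\bC$.
\end{lemma}

\begin{proof}
Let $u$ lie in the model class of $M$. In both cases $u$ is regular unipotent in a Levi subgroup of type $4A_1$, so it also lies in the model class of $G$. From $\frg\cong\frk\oplus\frm\oplus R\oplus R$ we get
\[ 2\rk(u-1\mid R)=\dim(G\cdot u)-\dim(M\cdot u). \]
The right-hand side is $70-36=34$ for $E_7$ and $128-70=58$ for $E_8$. In both cases it equals $\dim R+2$.

An element $z\in Z(M)$ acts on $R$ by $\pm1$. If it acts by $-1$, then $z-1$ and $zu-1$ are invertible on $R$. So \eqref{eq:rank} is only possible if all the central factors occurring in $\bC_M$ act trivially on $R$. Then they lie in $Z(G)$, and \eqref{eq:rank} is an equality. We conclude by Lemma \ref{lem:restriction}.
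\end{proof}

\begin{prop}\label{prop:induction}
Let $G$ be simply-laced of rank at least two, and assume that $\bC$ is dominant and not exceptional. Then $S$ is a point, and $\varphi$ is submersive at some point over the discriminant.
\end{prop}

\begin{proof}
If there is no critical divisor, this is Lemma \ref{lem:nocritical}. By Lemmas \ref{lem:typeA} and \ref{lem:typeD}, this covers types $A$ and $D$. We treat $E_6$, $E_7$ and $E_8$ in this order, and may assume that a critical divisor exists.

For every critical divisor, the tuple $\bC_M$ is dominant by Lemma \ref{lem:restriction}. It is not exceptional, by Lemma \ref{lem:exceptionalup} or because $M=\SL_6$. The proposition is already known for $M$, so Proposition \ref{prop:lifting} applies. This gives the second assertion. It also shows that $s_\alpha\sigma\neq\sigma$ implies that the Weyl group $W_M$ fixes $\sigma$. Conjugating by $W$, we obtain for all $\sigma\in S$ and all $\beta,\gamma\in\Phi$:
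\begin{equation}\label{eq:orth}
\text{if }\beta\perp\gamma,\text{ then }s_\beta\sigma=\sigma\text{ or }s_\gamma\sigma=\sigma.
\end{equation}

Suppose that $s_\alpha\sigma\neq\sigma$, and let $\Phi_1$ be the set of roots occurring in $R$. It is a single $W_M$-orbit. It contains two orthogonal roots, namely $\gamma$ and $\alpha-\gamma-\beta$, where $\gamma\in\Phi_1$ and $\beta$ is a root of $M$ with $\langle\gamma,\beta^\vee\rangle=-1$. By \eqref{eq:orth}, one of the two reflections fixes $\sigma$. Since $W_M$ fixes $\sigma$, so does $s_\gamma$ for every $\gamma\in\Phi_1$. But $\alpha-\gamma\in\Phi_1$ and $s_\alpha=s_\gamma s_{\alpha-\gamma}s_\gamma$, a contradiction.

So $s_\alpha$ acts trivially on $S$. Its conjugates generate $\Wa$, and hence $S$ is a point.
\end{proof}

From now on, $C_1,\ldots,C_k$ are conjugacy classes and not coverings.

\begin{theorem}\label{thm:ADE}
Let $G$ be simply-laced and $C_0$ regular. If $\bC$ is not exceptional, then $\cM$ is connected or empty.
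\end{theorem}

\begin{proof}
In rank at least two, combine Proposition \ref{prop:induction} with Corollary \ref{cor:inject}. Let $G=\SL_2$. We may assume that there is a critical divisor. A non-central class meeting $Z_G(e)=\pm U_\alpha$ is unipotent up to sign, and it contributes $1$ to the codimension of $X'$. By Proposition \ref{prop:critical} there are exactly two such classes in $\bC$, and the others are central. An irreducible pair of unipotent elements is conjugate to
\[ \begin{pmatrix}1&1\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\y&1\end{pmatrix}, \]
and $y$ is determined by the trace of the product. So $\cM$ has at most one point.
\end{proof}

\subsection{Exceptional tuples}
In the exceptional case the different local systems correspond to different square roots of the monodromy at $p_0$. We obtain them from triples consisting of a model element, an involution of the adjoint group and a regular element. When the last one is unipotent, these are the triples of \cite{Yun}.

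\begin{theorem}\label{thm:exceptional}
Let $\bC$ be exceptional. Then $\bC$ is dominant and $|S|=2^r/|Z(G)|$. For regular $C_0$ the space $\cM$ is finite with at most $|S|$ points. It has exactly $|S|$ points if $C_0^{-1}$ lies over a general $t$, and at most one point if $C_0$ is unipotent.
\end{theorem}

\begin{proof}
Write $C=\Cmod$. We have $2\dim C=\dim G+r$, so $\cM$ has dimension zero. The longest element of $W$ is $-1$, and $Z(G)$ has exponent at most two, so that $2P^\vee\subset Q^\vee$.

Let $\theta\in N_G(T)$ be a lift of $-1$, and let $\Theta$ be its conjugacy class. For $y\in T$ we have $y\theta y^{-1}=y^2\theta$. So all lifts of $-1$ lie in $\Theta$, and $\Theta$ is stable under multiplication by $Z(G)$. All lifts have the same square $z$, which is $W$-invariant and hence central. Moving central factors into $C_0$, we may assume that $\bC=(C,zC)$. For the last assertion we must then allow $C_0$ to be a central multiple of the regular unipotent class.

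By Lusztig \cite[Theorem 0.4 and \S4]{Lu}, the class $C$ meets $B\theta B$, and hence $B\theta$. Conjugation by $y\in T$ multiplies the torus part of an element of $B\theta$ by $y^2$, so every torus part occurs in $C\cap B\theta$. (The same use of an elliptic element is made in the treatment of Steinberg's cross-section in \cite{HJ}.) It follows that every regular semisimple element is a product $u\theta'$ with $u\in C$ and $\theta'\in\Theta$. Thus the tuple $(C,\Theta)$ is dominant. It is not exceptional, so the associated manifold $\cN'$ is connected by Proposition \ref{prop:induction}.

Consider the map
\[ \kappa\colon C\times\Theta\to C\times zC,\qquad\kappa(u,\theta')=(u,\theta'u\theta'). \]
It satisfies $\mu(\kappa(u,\theta'))=(u\theta')^2$, so $\bC$ is dominant. On the connected subset of $\cN'$ where $2t$ is general for $\bC$, the rule $(x,t)\mapsto(\kappa(x),2t)$ defines a map to $\cN$. Its image lies in one component $\sigma_0$. This map is $W$-equivariant. Moreover, for $p\in P^\vee$ the automorphism
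\[ (u,\theta',t)\mapsto(u,\Exp(p)\theta',t+p) \]
of $\cN'$ covers the translation by $2p$ on $\cN$. So $W\ltimes2P^\vee$ fixes $\sigma_0$. We conclude that $S=Q^\vee/\Lambda$ for a $W$-stable lattice $\Lambda$ with $2P^\vee\subset\Lambda\subset Q^\vee$.

The $W$-module $Q^\vee/2P^\vee$ is irreducible and non-trivial. Indeed, if $v\in Q^\vee\setminus2P^\vee$, then $\beta(v)$ is odd for some root $\beta$. So $v-s_\beta v\equiv\beta^\vee$, and the conjugates of $\beta^\vee$ generate $Q^\vee$. Hence $\Lambda=2P^\vee$ or $\Lambda=Q^\vee$.

Suppose that $\Lambda=Q^\vee$, so that $S$ is a point. Choose $t$ such that $2t$ is general, and put $y=\Exp(t)$. For each $c$ in the $2$-torsion subgroup $T[2]$, write $yc=u_c\theta_c$ with $u_c\in C$ and $\theta_c\in\Theta$. The pairs $\kappa(u_c,\theta_c)$ all have product $y^2$. By Corollary \ref{cor:inject} they are conjugate, necessarily under $Z_G(y^2)=T$. We may therefore assume that $u_c=u_1$ for all $c$, and then $\theta_c=\theta_1c$. Now $\theta_c^2=z=\theta_1^2$ shows that $c$ commutes with $\theta_1$, and hence with $u_1=y\theta_1^{-1}$. So $T[2]$ fixes the non-zero nilpotent element $\log u_1$. This is impossible, because no root is trivial on $T[2]$ and thus $\frg^{T[2]}=\frt$.

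So $S=Q^\vee/2P^\vee$, which has $2^r/|Z(G)|$ elements. If $t\in P^\vee$, then $W_t\cong W$ acts on $S$ by affine maps whose linear part has no non-zero invariants. It therefore has at most one fixed point. All assertions now follow from Corollary \ref{cor:inject}.
\end{proof}

\subsection{Physical rigidity}

\begin{cor}\label{cor:katz}
Let $G$ be simply-laced, and assume that $\bC$ is not exceptional. Let $x\in X$ be irreducible and cohomologically rigid, with $\mu(x)$ regular. Then every $x'\in\overline X$ with $\varphi(x')=\varphi(x)$ is conjugate to $x$. In particular, the local system $x$ is physically rigid.
\end{cor}

\begin{proof}
The points of $X^\circ$ have closed orbits and finite stabilizers, so $X^\circ/G$ is open in the affine quotient $\overline X\git G$. The fibres of $X^\circ/G\to\frc$ have dimension zero, and by Theorem \ref{thm:ADE} this map is injective. By Zariski's main theorem it is an isomorphism onto an open subset $\frc'\subset\frc$. We obtain a section of $\overline X\git G\to\frc$ over $\frc'$. Its image is open, and it is also closed in the preimage of $\frc'$ by separatedness. As this preimage is irreducible, the two coincide. So $x'$ and $x$ have the same image in $\overline X\git G$, and the fibre of $\overline X\to\overline X\git G$ through $x$ is a single orbit.
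\end{proof}

\subsection{Regular unipotent monodromy}
We return to an arbitrary simple, simply connected group $G$.

\begin{theorem}\label{thm:unipotent}
Let $C_0$ be regular unipotent. Then $\cM$ has at most two connected components, and at most one unless $G$ is of type $B$ or $C$.
\end{theorem}

\begin{proof}
Positive genus is covered by Corollary \ref{cor:genus}, and the simply-laced case by Theorems \ref{thm:ADE} and \ref{thm:exceptional}. The centre is trivial in types $F_4$ and $G_2$, and has order two in types $B$ and $C$. By Corollary \ref{cor:inject} with $t=0$, it thus suffices to show that $|S^W|\le|Z(G)|$.

We may assume that $W$ fixes some $\sigma\in S$. The stabilizer of $\sigma$ is then $W\ltimes\Lambda$ for a $W$-stable sublattice $\Lambda\subset Q^\vee$ of finite index, and $S=Q^\vee/\Lambda$. For $\alpha\in\Phi$ let $n_\alpha$ be the order of $\alpha^\vee$ in $Q^\vee/\Lambda$. The class of $v\in Q^\vee$ is fixed by $s_\alpha$ if and only if $n_\alpha$ divides $\alpha(v)$. This applies in particular to $v=n_\beta\beta^\vee\in\Lambda$. Hence the $\alpha/n_\alpha$ form a root system $\Phi'$ with coroots $n_\alpha\alpha^\vee$.

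The coroot lattice $Q'$ of $\Phi'$ is contained in $\Lambda$, and the $W$-fixed classes in $Q^\vee/\Lambda$ are represented by elements of the coweight lattice $P'$ of $\Phi'$. So $|S^W|\le[P':Q']$. The reduced root system $\Phi'$ has the same Weyl group as $\Phi$, so it has the type of $\Phi$ or of its dual. In either case $[P':Q']=|Z(G)|$.
\end{proof}

\begin{example}
The bound is attained for $G=\Sp(V)$ with $\dim V=4$. Let $C_1$ and $C_2$ be semisimple with eigenvalues $(1,1,a,a^{-1})$ and $(-1,-1,b,b^{-1})$, where $a$ and $b$ are sufficiently general. For a general pair $(c_1,c_2)$, the eigenlines for $a^{\pm1}$ and $b^{\pm1}$ span $V$, and no two of them are orthogonal. So the stabilizer is $\pm1$, and $\bC$ is dominant.

The images $P_1$ of $c_1-1$ and $P_2$ of $c_2^{-1}+1$ are symplectic planes. Let $\delta$ be the determinant of $\iota\colon P_1\oplus P_2\to V$ with respect to the symplectic volume forms. It is an invariant regular function on $X$. The operator $c_1+c_2^{-1}$ is the composite of the adjoint of $\iota$, the map $(c_1-1)\oplus(c_2^{-1}+1)$ on $P_1\oplus P_2$, and $\iota$. Hence
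\[ \det(c_1c_2+1)=(2-a-a^{-1})(2+b+b^{-1})\,\delta^2. \]
The function $y\mapsto\det(y+1)$ is not a square on $\frc$, so this equation defines an irreducible double covering of $\frc$. By Theorem \ref{thm:fibres} the function $\delta$ descends to $Y$, and $Y$ maps onto this covering. Here $\overline X=X$, so by Proposition \ref{prop:psi}(1) two opposite non-zero values of $\delta$ occur among the pairs with unipotent product.

These pairs are irreducible, since the eigenvalues allow no invariant line or Lagrangian plane. The dimension formula gives $6+6+\dim C_0\ge20$ for the class $C_0$ of $(c_1c_2)^{-1}$, so $C_0$ is regular unipotent. Thus $\cM$ consists of exactly two points.
\end{example}

\begin{thebibliography}{GKNW}

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

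\bibitem[Bo]{Bo} P.~Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups \textbf{16} (2011).

\bibitem[BP]{BP} P.~Boalch and R.~Paluba, \emph{Symmetric cubic surfaces and $G_2$ character varieties}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CBV]{CBV} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, with an appendix by H.~Nakajima, Invent. Math. \textbf{155} (2004).

\bibitem[DR]{DR} M.~Dettweiler and S.~Reiter, \emph{The classification of orthogonally rigid $G_2$-local systems}, arXiv:1103.5878.

\bibitem[GKNW]{GKNW} S.~Giannini, M.~Kamgarpour, G.~Nam and B.~Whitbread, \emph{Counting points on generic character varieties}, arXiv:2409.04735.

\bibitem[GLY]{GLY} R.~Guralnick, F.~L\"ubeck and J.~Yu, \emph{Rational rigidity for $F_4(p)$}, Adv. Math. \textbf{302} (2016).

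\bibitem[GM]{GM} R.~Guralnick and G.~Malle, \emph{Rational rigidity for $E_8(p)$}, Compos. Math. \textbf{150} (2014).

\bibitem[HJ]{HJ} A.~Hohl and K.~Jakob, \emph{Stokes phenomenon of Kloosterman and Airy connections}, arXiv preprint, 2024.

\bibitem[HLRV]{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv. Math. \textbf{234} (2013).

\bibitem[HZ]{HZ} A.~Fernandez Herrero and S.~Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem[Ka]{Katz} N.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton University Press, 1996.

\bibitem[Kn]{Kn} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent. Math. \textbf{99} (1990).

\bibitem[KNP]{KNP} M.~Kamgarpour, G.~Nam and A.~Pusk\'as, \emph{Arithmetic geometry of character varieties with regular monodromy}, arXiv:2209.02171.

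\bibitem[Le]{Le} E.~Letellier, \emph{Character varieties with Zariski closures of $\GL_n$-conjugacy classes at punctures}, Selecta Math. \textbf{21} (2015).

\bibitem[Lo]{Lo} I.~Losev, \emph{On fibers of algebraic invariant moment maps}, Transform. Groups \textbf{14} (2009).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{From conjugacy classes in the Weyl group to unipotent classes}, Represent. Theory \textbf{15} (2011).

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988).

\bibitem[Sh]{Shu} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

\bibitem[Si]{Si} C.~Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. \textbf{522} (2010).

\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965).

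\bibitem[Su]{Su} T.~Su, \emph{The $P=W$ conjecture for reductive groups}, arXiv:2611.39492.

\bibitem[Yu]{Yun} Z.~Yun, \emph{Motives with exceptional Galois groups and the inverse Galois problem}, Invent. Math. \textbf{196} (2014).

\end{thebibliography}

\end{document}
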